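# HONEST BAYESIAN INFERENCE IN MOMENT INEQUALITY MODELS

Claude

*Autonomous unpublished manuscript*

This paper asks whether some prior turns the ordinary credible bounds of a moment inequality model into uniformly valid confidence bounds. We work with a finite-dimensional reduced form and an exponential family likelihood. Suppose that two inequalities tie for a bound at some point, under covariance conditions met by the standard instrumental variable bounds. We show that uniform coverage, at any one level, forces the prior to give a fixed neighborhood of that point mass at most $e^{-\varepsilon\sqrt n}$. Nothing is assumed about the prior, so every fixed prior with full support fails. This order is attained. Whenever the binding inequalities can be relaxed together, we construct a prior with density between $e^{-C\sqrt n}$ and $e^{C\sqrt n}$ whose credible sets, for the identified region and for every linear function of the parameter, are uniformly valid without a constraint qualification. Its posterior obeys the Bernstein–von Mises theorem at every nondegenerate distribution. Finally, if the gradients of the bounds point in all directions, a tie rules out every sequence of priors that satisfies the usual prior mass condition for consistency.

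## 1. Introduction.

1.1. *Formulation of the problem.* Let $X^n=(X_1,\ldots,X_n)$ be an i.i.d. sample, and let a parameter $\theta\in\Theta\subset\mathbb R^d$ be restricted by

$$Em_j(X,\theta)\ge 0,\qquad j=1,\ldots,p. \tag{1.1}$$

We consider moment functions built from a finite vector of statistics $T(X)\in\mathbb R^k$:

$$m_j(X,\theta)=a_j(\theta)^TT(X)+b_j(\theta). \tag{1.2}$$

The known functions $a_j$ and $b_j$ may be nonlinear. This form covers every model with finitely supported data, as well as the three examples of Liao and Jiang (2010).

Write $\phi=ET(X)$ for the reduced form and $\gamma_j(\phi,\theta)=a_j(\theta)^T\phi+b_j(\theta)$. The identified region, and the sharp upper bound on a function $g(\theta)$, are

$$\Omega(\phi)=\{\theta\in\Theta:\min_j\gamma_j(\phi,\theta)\ge0\},\qquad u_g(\phi)=\sup_{\theta\in\Omega(\phi)}g(\theta).$$

The sharp lower bound is $-u_{-g}$. A prior for $\phi$ induces a posterior for $u_g$, and its quantiles are credible bounds. We call them *honest* if their asymptotic frequentist coverage is at least the nominal level, uniformly over the distribution of the data. Uniformity matters because $u_g$ has kinks wherever several inequalities compete to determine it. Our question is which priors, if any, are honest.

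1.2. *Some motivating examples.*

EXAMPLE 1.1 [Missing data with an instrument; see Manski (1990)]. A binary outcome $Y$ is observed when $S=1$ and is independent of an instrument $I\in\{1,2\}$. For $\theta=EY\in[0,1]$ and $i=1,2$,

$$E1\{I=i\}(\theta-SY)\ge0,\qquad E1\{I=i\}(SY+1-S-\theta)\ge0.$$

Thus $\Omega=[\max(\ell_1,\ell_2),\min(u_1,u_2)]$, where $\ell_i=E(SY|I=i)$ and $u_i=E(SY+1-S|I=i)$. The data are multinomial with six cells.

Suppose that $u_1=u_2$ and that the prior has a smooth positive density. The posterior probability that the upper endpoint exceeds its true value then converges in law to a product of two independent uniform variables. The 95% credible bound has limiting coverage $1-0.05(1+\log 20)\approx0.80$.

EXAMPLE 1.2 (Interval regression). An outcome is known to lie in $[Y_1,Y_2]$. With regressors $X$ and positive instruments $I$, we have $EI(Y_2-X^T\theta)\ge0$ and $EI(X^T\theta-Y_1)\ge0$. Here $T$ collects the entries of $IY_1$, $IY_2$ and $IX^T$. The bounds are values of linear programs with estimated coefficients.

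EXAMPLE 1.3 (Brackets of fixed length). Only the integer parts of two outcomes are recorded. These are independent Poisson variables with means $\phi_1$ and $\phi_2$. The outcome means satisfy $\phi_i\le\theta_i\le\phi_i+1$, and a third parameter satisfies $\theta_3\le\min(\theta_1,\theta_2)$. Its upper bound is $1+\min(\phi_1,\phi_2)$.

1.3. *Literature review and contributions of this paper.* Liao and Jiang (2010) proved that a limited information posterior concentrates on the identified region. They left the construction of credible sets for that region to future work. Moon and Schorfheide (2012) showed that credible sets for $\theta$ itself are typically too small to be confidence sets.

Kline and Tamer (2016), Liao and Simoni (2019) and Giacomini and Kitagawa (2021) studied the posterior of the identified region. They obtained frequentist coverage at a fixed distribution under smoothness conditions on the bounds. Chen, Christensen and Tamer (2018) calibrate level sets of a criterion function by posterior simulation, and their uniformity results rest on uniform local approximations of the criterion. Tamer and Walker (2026) prove posterior consistency with a nonparametric reduced form. Projecting a credible set for $\phi$, as in Norets and Tang (2014), needs no smoothness, but it is conservative and does not produce a posterior quantile of the bound.

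Without smoothness, the known results are negative but partial. If the posterior of $\phi$ is asymptotically normal, the posterior of a kinked function behaves like the bootstrap [Kitagawa et al. (2020)], which fails [Dümbgen (1993), Fang and Santos (2019)]. This leaves open priors that are singular or depend on $n$. Hirano and Porter (2012) exclude quantile-unbiased procedures at a kink, but not conservative ones. Indeed, uniformly valid frequentist methods exist; see Andrews and Soares (2010), Bugni, Canay and Shi (2017), Kaido, Molinari and Stoye (2019), Cox, Shi and Shimizu (2025) and Voronin (2025).

The closest positive results are those of Müller and Norets (2016) and Duanmu, Roy and Smith (2023). They use fixed point arguments to find a coverage-inducing prior on a finite or compact parameter space, for one level and one suitably continuous family of credible sets. They do not determine how that prior, or the size of its credible sets, behaves as $n$ grows.

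We prove three results.

1. *A lower bound.* Near a tie such as that of Example 1.1, an honest prior must give some fixed ball mass below $e^{-\varepsilon\sqrt n}$ (Theorem 3.1). This applies to every prior, including discrete, hierarchical and moment selection priors.
2. *A matching construction.* If the binding inequalities can be relaxed together, there is an honest prior whose log density is of order $\sqrt n$ (Theorem 4.1). The same prior serves all linear functions, the whole region and all levels $\alpha\le1/4$. At nondegenerate distributions its posterior is asymptotically that of a flat prior.
3. *Impossibility without such a relaxation.* In models such as Example 1.3, no sequence of priors giving neighborhoods of the tie mass $e^{-o(n)}$ is honest (Theorem 5.1).

A conjugate prior based on $n_0$ observations has a log density of order $n_0$. The first two results therefore say that honesty costs a prior worth about $\sqrt n$ observations.

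Several ideas are borrowed. The lower bound starts from the classical fact that coverage averages to credibility under the prior, which Müller and Norets (2016) also use. Its key inequality is a one-sided, weak form of the matching equation of Welch and Peers (1963) and Stein (1985). The construction uses dyadic scales in the manner of Whitney (1934), and is similar in spirit to Alberti's (1991) functions with prescribed gradients.

Section 2 defines the posterior. Sections 3, 4 and 5 present the three results, and Section 6 discusses their limits. The proofs are in Appendices A–C.

## 2. The posterior in moment inequality models.

2.1. *Limited information likelihood.* Let

$$dP_\phi=\exp\{\eta^TT-A(\eta)\}\,d\mu,\qquad \phi=\nabla A(\eta),$$

be a minimal exponential family with an open natural parameter space. The map $\eta\mapsto\phi$ is a diffeomorphism onto an open convex set $\mathcal M$. We write $\eta(\phi)$ for its inverse and $\Sigma(\phi)=\nabla^2A(\eta(\phi))$. With $\bar T=n^{-1}\sum_iT(X_i)$, a prior $\Pi$ on $\mathcal M$ has posterior

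$$\Pi(d\phi|X^n)\propto\exp\{n[\eta(\phi)^T\bar T-A(\eta(\phi))]\}\,\Pi(d\phi).$$

For finitely supported data, the multinomial family gives the true likelihood. For general data with moment functions affine in a vector $T_0$, we may append the second moments of $T_0$ and use the normal family with unknown covariance. This is a limited information likelihood in the spirit of Kim (2002) and Liao and Jiang (2010).

Our negative results hold even when the family is correctly specified. The positive result does not require correct specification.

2.2. *Credible bounds and honesty.* A *bound* is a Borel function $f:\mathcal M\to[-\infty,\infty]$. The leading case is $u_g$, with $\sup\emptyset=-\infty$. Its upper credible bound $U_n(f,\alpha)$ is any measurable choice of $U$ such that

$$\Pi(f>U|X^n)\le\alpha\le\Pi(f\ge U|X^n).$$

DEFINITION 2.1. A sequence of priors is *honest* for $f$ on $B\subset\mathcal M$ at level $\alpha$ if

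$$\liminf_{n\to\infty}\inf_{\phi\in B}P_\phi\big(f(\phi)\le U_n(f,\alpha)\big)\ge1-\alpha.$$

For the region itself, let

$$\hat\Omega^q=\{\theta\in\Theta:\min_j\gamma_j(\bar T,\theta)\ge-q\}.$$

This is a contour set of the type used by Chernozhukov, Hong and Tamer (2007). The credible region is $\hat\Omega_n(\alpha)=\hat\Omega^{\hat q}$, where $\hat q$ is the smallest $q\ge0$ with $\Pi(\Omega(\phi)\subset\hat\Omega^q|X^n)\ge1-\alpha$.

## 3. A lower bound for every prior.

Fix $\phi_0\in\mathcal M$ and a closed ball $B\subset\mathcal M$ centered at $\phi_0$. Let $B_r$ be the concentric closed ball of radius $r$. Gradients written without an argument are taken at $\phi_0$. Put $\langle x,y\rangle=x^T\Sigma(\phi_0)y$, so that inner products of gradients are asymptotic covariances of plug-in estimators. We consider two bounds $u$ and $\psi$, for instance $u_g$ and $u_{-g}$.

ASSUMPTION 3.1. On $B$, $u=\min(u_1,u_2)$ with $u_1,u_2$ continuously differentiable and $u_1(\phi_0)=u_2(\phi_0)$. The gradients $\nabla u_1,\nabla u_2$ are linearly independent, and

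$$\langle\nabla u_1,\nabla u_2\rangle<\min_i\langle\nabla u_i,\nabla u_i\rangle.$$

ASSUMPTION 3.2. The bound $\psi$ is continuously differentiable on $B$, and $\langle\nabla\psi,\nabla u_1\rangle\ne\langle\nabla\psi,\nabla u_2\rangle$.

THEOREM 3.1. *Let Assumptions 3.1 and 3.2 hold, and let $\alpha\in(0,1)$. There are $\varepsilon>0$ and $n_0$ with the following property. For every $n\ge n_0$ and every prior $\Pi$ on $\mathcal M$ such that*

$$\Pi(B_\varepsilon)\ge e^{-\varepsilon\sqrt n}\,\Pi(B),\qquad \Pi(B)\ge e^{-\varepsilon n}, \tag{3.1}$$

*we have*

$$\min_{f\in\{u,\psi\}}\ \inf_{\phi\in B}P_\phi\big(f(\phi)\le U_n(f,\alpha)\big)<1-\alpha-\varepsilon.$$

Both parts of (3.1) hold if $\Pi(B_\varepsilon)\ge e^{-\varepsilon\sqrt n}$, which gives the following.

COROLLARY 3.1. *Under the same assumptions, if $\Pi_n$ is honest for $u$ and $\psi$ on $B$ at level $\alpha$, then $\Pi_n(B_\varepsilon)<e^{-\varepsilon\sqrt n}$ for all large $n$. In particular, no fixed prior with $\phi_0$ in its support is honest for both.*

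The mechanism is as follows. Coverage of a bound prevents the prior from decreasing in the direction in which that bound rises fastest. For $u$, these directions run into the tie from both sides, so the prior must pile up on the tie or grow exponentially along it. For $\psi$, the direction crosses the tie, so the prior cannot pile up there.

EXAMPLE 3.1 (Example 1.1 continued). Take any $\phi_0$ with positive cell probabilities, $u_1=u_2$ and $\ell_1>\ell_2$. Let $\psi$ be minus the lower endpoint, which equals $-\ell_1$ near $\phi_0$. Estimators from different values of $I$ are asymptotically independent, while

$$\langle\nabla\ell_1,\nabla u_1\rangle=\ell_1(1-u_1)/P(I=1)>0.$$

Both assumptions hold. Hence no fixed prior with full support is honest for the two endpoints of these bounds.

The next example shows that Assumption 3.2 cannot be dropped. A kink alone does not force dishonesty.

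EXAMPLE 3.2. Let $T\sim N(\phi,I_3)$, $u=\min(\phi_1,\phi_2)$ and $\psi=-\phi_3$. Mix the uniform prior on a cube $[-R,R]^3$ with the uniform prior on its section $\{\phi_1=\phi_2\}$. This fixed prior is honest for both bounds on compact subsets of the open cube.

For $\psi$ this is clear. For $u$, take a sequence $\phi_n$ with $e_n=\sqrt n(\phi_{n2}-\phi_{n1})\ge0$, and put $Z=\sqrt n(\bar T-\phi_n)$. Up to $o_p(1)$, the posterior probability of $\{u\ge u(\phi_n)\}$ is $\Phi((Z_1+Z_2+e_n)/\sqrt2)$ under the section and $\Phi(Z_1)\Phi(Z_2+e_n)$ under the cube. Here $\Phi$ is the standard normal c.d.f. If $e_n$ is bounded, the posterior odds of the section are of order $\sqrt n$. If $e_n\to\infty$, both expressions are at least $\Phi(Z_1)-o_p(1)$. In either case the posterior probability exceeds a uniform variable, up to $o_p(1)$.

REMARK 3.1. Let $u=u_g$ and $\psi=u_{-g}$. Theorem 3.1 shows that $[-U_n(u_{-g},\alpha),U_n(u_g,\alpha)]$ undercovers some point of the identified interval, so it fails the criterion of Imbens and Manski (2004). The theorem also applies to one-sided credible bounds for $g(\theta)$ itself, under any joint prior with $\theta\in\Omega(\phi)$. Those bounds are no larger than the largest corresponding quantile of $u_g$.

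## 4. An honest prior.

4.1. *The construction.* Fix a compact set $\mathcal M_0\subset\mathcal M$. The coefficient vectors of the inequalities that can bind form the set

$$\mathcal A=\{a_j(\theta):\phi\in\mathcal M_0,\ \theta\in\Omega(\phi),\ \gamma_j(\phi,\theta)=0\}.$$

We assume that $\mathcal A$ is nonempty, to avoid a trivial case.

ASSUMPTION 4.1. $\Theta$ is a compact convex polytope, and $a_j,b_j$ are continuously differentiable on a neighborhood of $\Theta$.

ASSUMPTION 4.2. There is $w\in\mathbb R^k$ with $a^Tw>0$ for all $a\in\mathcal A$.

Since $\mathcal A$ is compact, this says that no convex combination of binding moment functions is nonrandom. It does not restrict the derivatives with respect to $\theta$, and it allows $\Omega$ to have an empty interior. In Example 1.1, $w$ moves probability from the observed cells to the missing cells. In Example 1.2, it raises $EIY_2$ and lowers $EIY_1$, provided that these are separate coordinates of $\phi$.

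ASSUMPTION 4.3. The data distribution belongs to a class $\mathcal P$ over which $|T|^2$ is uniformly integrable. Each $P\in\mathcal P$ has $\phi_P=E_PT\in\mathcal M_0$, and $\operatorname{Var}_P(a^TT)=a^T\Sigma(\phi_P)a$ for all $a$ in the linear span of $\mathcal A$.

The variance condition holds if the family is correctly specified. It also holds for the normal family of Section 2.1, whatever the true distribution.

DEFINITION 4.1. A point $\phi$ is *nondegenerate* if the following holds at every $\theta\in\Omega(\phi)$. The gradients $\nabla_\theta\gamma_j(\phi,\theta)$ of the binding inequalities are linearly independent after projection on the direction space of the smallest face of $\Theta$ containing $\theta$. Let $N$ be the set of degenerate points in $\mathcal M_0$.

This is the linear independence constraint qualification. We do not assume it, and coverage will hold on $N$ as well.

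The set $N$ is compact, because a linear dependence survives passage to a limit, where the binding set can only grow and the face can only shrink. Suppose that $a_j,b_j$ are smooth and that $\operatorname{Var}_\phi m(X,\theta)$ is nonsingular for every $\theta$. Then $N$ has Lebesgue measure zero, by the parametric transversality theorem [Guillemin and Pollack (1974), Chapter 2] applied to each face and each set of binding inequalities.

Choose a basis $w_1,\ldots,w_k$ of vectors that each satisfy Assumption 4.2, and from now on put $w=\sum_iw_i$. Use the coordinates $y_i=w_i^T\eta(\phi)$, and regard $N$ as a set of points $y$. The log prior will be a monotone staircase. It climbs steadily along $N$ and is eventually flat around every other point.

LEMMA 4.1. *For each nonempty compact $N\subset\mathbb R^k$ there are smooth functions $H_\delta$, $0<\delta\le1$, such that:*

1. *$H_\delta$ is nondecreasing in each coordinate, $|H_\delta(y)-\sum_iy_i|\le k$ and $|\nabla H_\delta|\le C/\delta$;*
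2. *$\nabla H_\delta=(1,\ldots,1)^T$ on $N$;*
3. *for each $y\notin N$ and all sufficiently small $\delta$, $H_\delta$ is constant on $y+[-\delta/4,\delta/4]^k$.*

The functions are given explicitly in (B.1). If $N$ is empty, take $H_\delta=0$. Let $\mathcal E$ be a compact convex set of natural parameters whose interior contains $\eta(\mathcal M_0)$. Our prior has density

$$p_n(\eta)\propto\exp\{c\sqrt n\,H_\delta(w_1^T\eta,\ldots,w_k^T\eta)\},\qquad\eta\in\mathcal E. \tag{4.1}$$

It does not depend on the data, on $g$ or on $\alpha$.

4.2. *Large-sample analysis.*

THEOREM 4.1. *Let Assumptions 4.1–4.3 hold. There are a constant $c$ and a sequence $\delta_n\to0$, which may be taken to decrease as slowly as desired, such that the priors $\Pi_n$ given by (4.1) with $\delta=\delta_n$ have the following properties.*

1. *Credible bounds are honest:*
$$\limsup_{n\to\infty}\ \sup_{P\in\mathcal P}\ \sup_{0<\alpha\le1/4}\ \sup_{g\ \mathrm{linear}}\big\{P\big(u_g(\phi_P)>U_n(u_g,\alpha)\big)-\alpha\big\}\le0.$$
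2. *Credible regions are honest:*
$$\limsup_{n\to\infty}\ \sup_{P\in\mathcal P}\ \sup_{0<\alpha\le1/4}\big\{P\big(\Omega(\phi_P)\not\subset\hat\Omega_n(\alpha)\big)-\alpha\big\}\le0.$$
3. *For every $P\in\mathcal P$ with $\phi_P\notin N$, the total variation distance between $\Pi_n(\cdot|X^n)$ and $N_k(\bar T,\Sigma(\phi_P)/n)$ tends to zero in probability.*
4. *For some $C$, we have $e^{-C\sqrt n}\le p_n\le e^{C\sqrt n}$ on $\mathcal E$, and*
$$\sup_{P\in\mathcal P}E_P\,\Pi_n\big(|\phi-\phi_P|>C/(\delta_n\sqrt n)\,\big|\,X^n\big)\to0.$$

Theorems 3.1 and 4.1 both apply to Example 3.1. There, the largest mass that an honest prior can give to a small ball around the tie has a logarithm of exact order $-\sqrt n$.

REMARK 4.1.

1. By Bonferroni's inequality, the equal-tailed interval $[-U_n(u_{-g},\alpha/2),U_n(u_g,\alpha/2)]$ is an honest $1-\alpha$ confidence set for $g(\Omega)$.
2. Nothing is lost to first order at nondegenerate points. If $u_g$ has gradient $G\ne0$ at $\phi_P\notin N$, then part 3 and the delta method give the usual Wald bound
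$$U_n(u_g,\alpha)=u_g(\bar T)+\Phi^{-1}(1-\alpha)\{G^T\Sigma(\phi_P)G/n\}^{1/2}+o_p(n^{-1/2}).$$
3. Parts 1 and 2 also hold for each fixed $\delta$. The posterior then contracts uniformly at rate $n^{-1/2}$.
4. The prior may be conditioned on $\Omega(\phi)\ne\emptyset$ and completed by any conditional prior for $\theta$ on $\Omega(\phi)$. Conditioning can only enlarge the credible sets, so parts 1 and 2 persist.

## 5. Models without an honest prior.

Assumption 4.2 cannot simply be removed. When the bounds pull in every direction, the prior cannot be tilted in favor of one without harming another. We return to the notation of Section 3.

THEOREM 5.1. *Let $u$ satisfy Assumption 3.1. Let $\psi_1,\ldots,\psi_m$ be bounds that are continuously differentiable on $B$, and suppose that every vector in $\mathbb R^k$ is a nonnegative combination of their gradients at $\phi_0$. Let $\Pi_n$ be any priors with*

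$$\log\Pi_n(B_r)=o(n)\qquad\text{for every }r>0. \tag{5.1}$$

*Then there is no level $\alpha\in(0,1)$ at which $\Pi_n$ is honest on $B$ for all of $u,\psi_1,\ldots,\psi_m$.*

Condition (5.1) is the standard prior mass condition for posterior consistency at $\phi_0$. In Example 1.3, the upper bounds on $\pm\theta_1$ and $\pm\theta_2$ have gradients $\pm(1,0)^T$ and $\pm(0,1)^T$. The upper bound on $\theta_3$ satisfies Assumption 3.1 when $\phi_1=\phi_2$. Thus no sequence of priors satisfying (5.1) is honest for the three coordinates of $\theta$.

## 6. Discussion.

At a tie of the kind studied here, a posterior is honest only if the prior is strongly informative. The prior (4.1) meets this requirement by favoring wide identified regions. It shows what is possible, and we do not propose it as a default. A researcher who wants a weakly informative prior should expect some credible bounds to undercover near such ties.

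The results have four limitations.

1. The reduced form is finite-dimensional.
2. The sequence $\delta_n$ comes from a diagonal argument, and we give no explicit rate for it.
3. Theorem 3.1 treats the two tails separately. It does not exclude a two-sided set whose errors in the two tails offset each other at one level.
4. Some models satisfy neither Assumption 4.2 nor the spanning condition of Theorem 5.1. For these we do not settle whether an honest prior exists, although Theorem 3.1 still constrains it under its assumptions.

## APPENDIX A: PROOFS FOR SECTION 3

Throughout, $C$ denotes a constant that depends on neither $n$ nor the prior.

**A.1. Preliminaries.** Put $Z=\sqrt n(\bar T-\phi)$, and let $\phi^t$ be the point with natural parameter $\eta(\phi)+t/\sqrt n$. The following facts hold for large $n$, uniformly over $|t|\le1$ and over $\phi$ in a compact subset of $\mathcal M$:

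- $E_\phi e^{|Z|}\le C$;
- $\sqrt n(\phi^t-\phi)=\Sigma(\phi)t+o(1)$;
- the likelihood ratio of $\phi^t$ to $\phi$ is $\exp(t^TZ-K)$, with $0\le K\le C|t|^2$.

By $e^x\ge1+x$ and Pinsker's inequality, every statistic $M\in[0,1]$ satisfies

$$E_{\phi^t}M\ge E_\phi M+t^TE_\phi(ZM)-C|t|^2,\qquad|E_{\phi^t}M-E_\phi M|\le C|t|. \tag{A.1}$$

LEMMA A.1. *There are $\kappa>0$ and a ball $B'$, concentric with $B$ and smaller, such that $P_\phi(\bar T\in B')\le e^{-\kappa n}$ for all $\phi\in\mathcal M\setminus B$.*

PROOF. Let $\eta_0=\eta(\phi_0)$. The log likelihood ratio of $\phi$ to $\phi_0$ is

$$n(\eta-\eta_0)^T(\bar T-\phi_0)-n\{A(\eta)-A(\eta_0)-(\eta-\eta_0)^T\phi_0\}.$$

For $\phi\notin B$, $|\eta-\eta_0|$ is bounded away from zero. By strict convexity, the term in braces is at least $2r'|\eta-\eta_0|$ for some small $r'>0$. On $\{\bar T\in B_{r'}\}$, the likelihood ratio is therefore at most $e^{-nr'|\eta-\eta_0|}$. □

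Let $f$ be a bound that is bounded on $B$, and let $U=U_n(f,\alpha)$. Truncating $f$ and $U$ at $\pm(1+\sup_B|f|)$ preserves both the quantile property and the coverage on $B$. We may therefore take them to be bounded. Define

$$M=M_\phi=1\{f(\phi)>U\}+\xi(X^n)1\{f(\phi)=U\},$$

where $\xi\in[0,1]$ is chosen so that the posterior mean of $M$ is $\alpha$.

Let $\mathbb E$ denote expectation when $\phi\sim\Pi$ and $X^n\sim P_\phi^n$. For every bounded statistic $Y_0$,

$$\mathbb E[Y_0(M-\alpha)]=0. \tag{A.2}$$

Also, $(f(\phi)-U)(M-\alpha)\ge\alpha(U-f(\phi))_+$. Combining this with (A.2) gives, for bounded statistics $Y_0\ge0$ and $\hat f$ and for any $\delta>0$,

$$\mathbb E\big[Y_0\sqrt n(f(\phi)-\hat f)(M-\alpha)\big]\ge\alpha\delta\,\mathbb E\big[Y_01\{U\ge f(\phi)+\delta/\sqrt n\}\big]. \tag{A.3}$$

Finally, suppose that the coverage of $U$ is at least $1-\alpha-\varepsilon$ on $B$. Since $M_\phi\le1\{U\le f(\phi)\}$,

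$$E_{\phi'}M_\phi\le\alpha+\varepsilon\qquad\text{whenever }\phi'\in B\text{ and }f(\phi')>f(\phi). \tag{A.4}$$

**A.2. Proof of Theorem 3.1.** Suppose that the theorem is false. Then there is a sequence of numbers $\tau\to0$, sample sizes $n\ge\tau^{-12}$ and priors $\Pi$ with two properties. First, (3.1) holds with $\varepsilon=\tau^3$. Second, both credible bounds have coverage at least $1-\alpha-\varepsilon$ on $B$. All limits are taken along this sequence.

*Step 1: localization.* Put $D=u_1-u_2$ and $V(x)=-\sqrt{1+x^2}$. For $\phi\in B$, define

$$x(\phi)=\tau\sqrt n\,D(\phi),\qquad v(\phi)=\exp\{V(x(\phi))-\tau^2\sqrt n\,|\phi-\phi_0|\}.$$

Let $\nu=\int_Bv\,d\Pi$, and let $Q$ be the probability on $B$ given by $dQ=v\,d\Pi/\nu$. We also write $Q$ for the joint law in which $X^n\sim P_\phi^n$ given $\phi$.

On $B_\varepsilon$ we have $v\ge\exp(-1-C\tau^4\sqrt n)$. Hence (3.1) gives $\nu\ge e^{-2\tau^3\sqrt n}\Pi(B)\ge e^{-3\tau^3n}$, and

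$$Q(|\phi-\phi_0|>\sqrt\tau)\le\exp\{(2\tau^3-\tau^{5/2})\sqrt n\}\le e^{-n^{1/4}}. \tag{A.5}$$

In particular, $Q(\bar T\notin B')=o(1/n)$.

Write $x=x(\phi)$, $\bar x=x(\bar T)$ and $R=1\{\bar T\in B'\}v(\bar T)/v(\phi)$. By Lemma A.1, any $Y=Y(\phi,X^n)$ with $|Y|\le C\sqrt n$ satisfies

$$\nu^{-1}\mathbb E[1\{\bar T\in B'\}v(\bar T)Y]=E_Q[RY]+o(\tau). \tag{A.6}$$

On $\{\bar T\in B'\}$ we have $|\bar x-x|+|\log R|\le C\tau|Z|$, and $\log R$ differs from $V(\bar x)-V(x)$ by at most $\tau^2|Z|$. Moreover, $(\bar x-x)/\tau-\nabla D^TZ\to0$ in $Q$-probability.

Since $Z$ has bounded exponential moments, $R\chi(\bar x)-\chi(x)\to0$ in $L^2(Q)$ for every bounded Lipschitz function $\chi$. If $\chi$ also has a bounded second derivative, then

$$R\chi(\bar x)=\chi(x)+\tau(\chi'+\chi V')(x)\,\nabla D^TZ+\tau e,\qquad E_Qe^2\to0. \tag{A.7}$$

*Step 2: a first-order inequality.* Let $f$ be $u$ or $\psi$. Define $\beta(\phi)=E_\phi M_\phi$ and $J(\phi)=E_\phi(ZM_\phi)$, both of which are bounded.

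Near $\phi_0$ there is a direction in which $f$ strictly increases. For $u$ this follows from the linear independence of $\nabla u_1$ and $\nabla u_2$, and for $\psi$ from $\nabla\psi\ne0$. Letting $\phi'\to\phi$ in (A.4) gives $\beta\le\alpha+\tau^3$ near $\phi_0$.

Now (A.2), (A.6), (A.7) and $E_\phi Z=0$ give

$$0=E_Q[\chi(x)(\beta-\alpha)]+\tau E_Q[(\chi'+\chi V')(x)\nabla D^TJ]+o(\tau).$$

Taking $\chi=1$ and using (A.5), we get $E_Q|\beta-\alpha|\to0$. For $\chi\ge0$ as in (A.7), the first term is at most $o(\tau)$. Hence

$$E_Q[(\chi'+\chi V')(x)\,\nabla D^TJ]\ge-o(1). \tag{A.8}$$

*Step 3: the direction of $J$.* We define a vector $G$ and a set $O$ for each bound.

- For $f=\psi$, let $G=\nabla\psi$ and $O=B_{\sqrt\tau}$.
- For $f=u$, let $G=\nabla u_1$ if $x\le0$ and $G=\nabla u_2$ if $x>0$. Let $O=B_{\sqrt\tau}\cap\{|x|\ge\sqrt\tau\}$.

In the second case $\sqrt n|D|\ge\tau^{-1/2}$ on $O$. In both cases, therefore, $\sqrt n\{f(\phi^t)-f(\phi)\}-\langle G,t\rangle\to0$ uniformly on $O$ for each fixed $t$. In the rest of this step, the two signs of $x$ are treated separately when $f=u$.

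Suppose that $\langle G,t\rangle>0$. By (A.1) and (A.4), for every fixed small $s>0$ we eventually have, on $O$,

$$s\,t^TJ\le|\beta-\alpha|+\tau^3+Cs^2.$$

Hence $1_O(t^TJ)_+\to0$ in $Q$-probability. Since $J$ is bounded, this extends to all $t$ with $\langle G,t\rangle=0$. Apply it to $t=\pm(\nabla D-\lambda G)$, where $\lambda=\langle\nabla D,G\rangle/\langle G,G\rangle$. We obtain

$$1_O\,(\nabla D^TJ-\lambda G^TJ)\to0\qquad\text{in }Q\text{-probability}. \tag{A.9}$$

*Step 4: the size of $J$.* Let $\chi\ge0$ be bounded and Lipschitz, with $\chi(0)=0$ if $f=u$. Then $E_Q[\chi(x)1_{O^c}]\to0$. We claim that, for some constant $c_0>0$,

$$-E_Q[\chi(x)G^TJ]\ge c_0E_Q\chi(x)-o(1). \tag{A.10}$$

Apply (A.3) with $Y_0=1\{\bar T\in B'\}v(\bar T)\chi(\bar x)$ and $\hat f=f(\bar T)$. Divide by $\nu$ and use (A.6).

On $\{\bar T\in B'\}$, the variable $\sqrt n\{f(\phi)-f(\bar T)\}$ is bounded by $C|Z|$. On $O$, it differs from $-G^TZ$ by a term tending to zero in probability. The left side of (A.3) thus becomes $-E_Q[\chi(x)G^TJ]+o(1)$.

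For the right side, take $t=2\delta G/\langle G,G\rangle$. Eventually $f(\phi^t)\ge f(\phi)+\delta/\sqrt n$ on $O$. Coverage at $\phi^t$ and (A.1) give

$$P_\phi\big(U\ge f(\phi)+\delta/\sqrt n\big)\ge1-\alpha-\tau^3-C\delta\ge(1-\alpha)/2$$

for a small fixed $\delta$. This proves (A.10) with $c_0=\alpha\delta(1-\alpha)/2$.

*Step 5: the contradiction.* First take $f=u$. By Assumption 3.1, $\lambda>0$ for $x<0$ and $\lambda<0$ for $x>0$. Thus $\chi_0(x)=\lambda V'(x)$ is nonnegative, bounded and Lipschitz. It vanishes at zero and is bounded away from zero outside every neighborhood of zero.

By (A.8) with $\chi=1$ and by (A.9), we have $E_Q[\chi_0(x)G^TJ]\ge-o(1)$. Then (A.10) gives $E_Q\chi_0(x)\to0$. Hence $x\to0$ in $Q$-probability.

Now take $f=\psi$, for which $\lambda\ne0$ by Assumption 3.2. Apply (A.8) with $\chi(x)=1+\operatorname{sgn}(\lambda)\sin x$. Since $x\to0$, the factor $(\chi'+\chi V')(x)$ tends to $\operatorname{sgn}(\lambda)$ in probability. By (A.9),

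$$|\lambda|\,E_Q[G^TJ]\ge-o(1).$$

This contradicts (A.10) with $\chi=1$. □

## APPENDIX B: PROOFS FOR SECTION 4

**B.1. Proof of Lemma 4.1.** In this proof distances are in the maximum norm, vectors are ordered coordinatewise, and $\mathbf 1=(1,\ldots,1)^T$. Let

$$\Lambda_\delta=\mathbb Z^k\cup\bigcup_{i\ge1}\{x\in2^{-i}\mathbb Z^k:\operatorname{dist}(x,N)\le5k2^{-i}\}\cup\{x:\operatorname{dist}(x,N)\le\delta\}.$$

Fix a smooth probability density $\varphi$ supported in $[1/4,1/2]^k$, and define

$$F_\delta(y)=\sup\{\mathbf 1^Tx:x\in\Lambda_\delta,\ x\le y\},\qquad H_\delta(y)=\int F_\delta(y+\delta z)\varphi(z)\,dz. \tag{B.1}$$

The function $F_\delta$ is nondecreasing, and $\mathbf 1^Ty-k\le F_\delta(y)\le\mathbf 1^Ty$. This gives part 1. Within distance $\delta$ of $N$ we have $F_\delta(y)=\mathbf 1^Ty$, which gives part 2.

For part 3, fix $y$ with $s=\operatorname{dist}(y,N)>0$. Let $i\ge0$ be the smallest integer with $k2^{-i}\le s/2$, and obtain $x_0$ by rounding $y$ down to $2^{-i}\mathbb Z^k$. Either $i=0$ or $s<4k2^{-i}$. In both cases $x_0\in\Lambda_\delta$.

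Let $y'\in y+[0,\rho]^k$, where $\rho\le s/(4k+4)$. Only points $x\le y'$ with $\mathbf 1^Tx\ge\mathbf 1^Tx_0$ matter for $F_\delta(y')$. Such points satisfy

$$|y'-x|\le\mathbf 1^T(y'-x_0)\le s/2+k\rho,$$

so they lie within $3s/4$ of $y$.

For $\delta<s/4$, the points of $\Lambda_\delta$ within $3s/4$ of $y$ form a finite set that does not depend on $\delta$. Decrease $\rho$ until each of them that lies below $y+\rho\mathbf 1$ also lies below $y$. Then $F_\delta$ is constant on $y+[0,\rho]^k$.

If $\delta\le\rho$ and $|y'-y|\le\delta/4$, then $y'+\delta z$ lies in this cube for every $z$ in the support of $\varphi$. Hence $H_\delta(y')=F_\delta(y)$. □

**B.2. Three lemmas.** In this subsection, $P_n\in\mathcal P$ and $\phi_n=\phi_{P_n}\to\phi_*$. We write $\Sigma=\Sigma(\phi_*)$, $Z_n=\sqrt n(\bar T-\phi_n)$ and $h=\sqrt n(\phi-\phi_n)$, and we let $y_*$ be the coordinates of $\phi_*$.

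LEMMA B.1. *For fixed $\delta$, the posterior law of $h$ differs from $N_k(Z_n+b,\Sigma)$ by $o_p(1)$ in total variation, where $b=c\sum_i\partial_iH_\delta(y_*)w_i$. The same holds with $b=0$ if $\phi_n=\phi_*\notin N$ and $\delta=\delta_n\to0$ with $\delta_n\ge n^{-1/8}$.*

PROOF. Put $t=\sqrt n(\eta-\eta(\phi_n))$. The posterior density of $t$ is proportional to

$$\exp\{t^TZ_n-K_n(t)+L_n(t)\}, \tag{B.2}$$

where $L_n$ is the increment of the log prior. Here $K_n(t)\to t^T\Sigma t/2$. On the convex set $\mathcal E$ we also have $\kappa|t|^2\le K_n(t)\le C|t|^2$ for some $\kappa>0$.

For fixed $\delta$, we have $L_n(t)\to b^Tt$ and $|L_n(t)|\le C|t|/\delta$.

In the second case, Lemma 4.1 gives $L_n(t)=0$ for $|t|\le n^{3/8}/C$, and $|L_n|\le C\sqrt n$ everywhere. Thus $L_n(t)\le\kappa|t|^2/2$ for large $n$.

In both cases, dominated convergence applies along every convergent sequence of values of $Z_n$. It shows that the law of $t$ is close in total variation to $N_k(\Sigma^{-1}(Z_n+b),\Sigma^{-1})$. The map $t\mapsto h$ converges, together with its derivative, to $t\mapsto\Sigma t$ on compact sets. Since $Z_n$ is tight, the result follows. □

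We will use the following consequence. Suppose that every point of a Borel set $E$ belongs to the Borel set $E_n$ for all large $n$. Then

$$\Pi_n(h\in E_n|X^n)\ge N_k(Z_n+b,\Sigma)(E)-o_p(1). \tag{B.3}$$

LEMMA B.2. *Let $\zeta,\zeta'$ be independent standard normal vectors in $\mathbb R^s$, and put $G_\rho(z)=P(|z+\zeta'|\le\rho)$. For sufficiently large $\rho$, we have $P(G_\rho(\zeta)\le\alpha)\le\alpha$ for all $\alpha\in[0,1/4]$.*

PROOF. Let $\bar F(r)=P(|\zeta|\ge r)$, which is at most $C(1+r)^se^{-r^2/2}$. Since $\bar F(|\zeta|)$ is uniform, it suffices to show that $G_\rho(z)\ge\min\{1/2,\bar F(r)\}$, where $r=|z|$.

If $r\le\rho/2$, then $G_\rho(z)\ge P(|\zeta'|\le\rho/2)\ge1/2$ for large $\rho$.

If $r>\rho/2\ge2$, the ball of radius $\rho$ about $-z$ contains a unit ball whose points have norm at most $r-\rho/4$. Hence

$$G_\rho(z)\ge C^{-1}e^{-(r-\rho/4)^2/2}\ge C^{-1}e^{-r^2/2+\rho r/8}.$$

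For large $\rho$, this exceeds $\bar F(r)$ for all $r>\rho/2$. □

Next, define the relaxation needed for a contour set centered at $x$ to contain $\Omega(\phi)$:

$$\Delta(\phi,x)=\max\Big\{0,\ \sup_{\theta\in\Omega(\phi)}\max_j\,[-\gamma_j(x,\theta)]\Big\}.$$

Thus $\Omega(\phi)\subset\hat\Omega^q$ if and only if $\Delta(\phi,\bar T)\le q$. Let $\mathcal A_*\subset\mathcal A$ consist of the vectors $a_j(\theta)$ with $\theta\in\Omega(\phi_*)$ and $\gamma_j(\phi_*,\theta)=0$. Put $\sigma(v)=\max\{0,\sup_{a\in\mathcal A_*}a^Tv\}$.

LEMMA B.3. *Let $\phi_*\notin N$.*

1. *Let $g_n$ be linear functions, and suppose that $\Omega(\phi_n)\ne\emptyset$. There are a subsequence and a vector $a$ in the convex hull of $\mathcal A$ such that, for each $h$ with $a^Th>0$, eventually*
$$u_{g_n}(\phi_n+h/\sqrt n)\ge u_{g_n}(\phi_n).$$
2. *If $\phi_n',x_n\to\phi_*$ and $\sqrt n(\phi_n'-x_n)\to v$, then $\sqrt n\,\Delta(\phi_n',x_n)\to\sigma(v)$. If $\mathcal A_*$ is empty, then $\Delta(\phi_n',x_n)=0$ for large $n$.*

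PROOF. For $\theta_*\in\Omega(\phi_*)$, let $\mathcal J$ be the set of binding inequalities, and let $L$ be the direction space of the smallest face containing $\theta_*$. Near $\theta_*$, the polytope $\Theta$ is invariant under translations in $L$, and the inequalities outside $\mathcal J$ are slack. By nondegeneracy, the derivative of $\gamma_{\mathcal J}$ with respect to $\theta$ maps $L$ onto $\mathbb R^{\mathcal J}$.

1. Let $\theta_n$ maximize $g_n$ on $\Omega(\phi_n)$, and pass to a subsequence with $\theta_n\to\theta_*$. The Kuhn–Tucker conditions on $\theta_n+L$ give multipliers $\lambda_{nj}\ge0$ such that

$$g_n(v)=-\sum_{j\in\mathcal J}\lambda_{nj}\nabla_\theta\gamma_j(\phi_n,\theta_n)^Tv\qquad\text{for all }v\in L.$$

Fix $h$. The implicit function theorem gives $v_n\in L$ of order $n^{-1/2}$ with

$$\gamma_{\mathcal J}(\phi_n+h/\sqrt n,\theta_n+v_n)=\gamma_{\mathcal J}(\phi_n,\theta_n).$$

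Then $\theta_n+v_n\in\Omega(\phi_n+h/\sqrt n)$. Expanding the last identity yields

$$\sqrt n\,g_n(v_n)=\sum_{j\in\mathcal J}\lambda_{nj}\{a_j(\theta_*)^Th+o(1)\}.$$

If $\lambda_n=0$ along a subsequence, any $a\in\mathcal A$ will do. Otherwise pass to a subsequence on which $\lambda_n/\sum_j\lambda_{nj}\to\lambda$, and take $a=\sum_j\lambda_ja_j(\theta_*)$.

2. Suppose that $\Delta(\phi_n',x_n)>0$ along a subsequence, with the supremum attained at $(\theta_n,j)$ and $\theta_n\to\theta_*$. Then

$$0<\Delta(\phi_n',x_n)=a_j(\theta_n)^T(\phi_n'-x_n)-\gamma_j(\phi_n',\theta_n),\qquad\gamma_j(\phi_n',\theta_n)\ge0.$$

Hence $\gamma_j(\phi_*,\theta_*)=0$, and $\limsup\sqrt n\,\Delta\le a_j(\theta_*)^Tv\le\sigma(v)$ along that subsequence. This also proves the assertion for empty $\mathcal A_*$.

Conversely, let $j$ bind at $\theta_*\in\Omega(\phi_*)$. The implicit function theorem gives $\theta_n\in\Omega(\phi_n')$ with $\theta_n\to\theta_*$ and $\gamma_j(\phi_n',\theta_n)=0$. Therefore $\liminf\sqrt n\,\Delta\ge a_j(\theta_*)^Tv$. □

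**B.3. Proof of Theorem 4.1.** Let $s$ be the dimension of the span of $\mathcal A$, and take $\rho$ from Lemma B.2. Choose $c$ so that

$$c\,a^Tw>\rho\,\{a^T\Sigma(\phi)a\}^{1/2}\qquad\text{for all }a\in\mathcal A,\ \phi\in\mathcal M_0. \tag{B.4}$$

We first prove parts 1 and 2 for fixed $\delta$. Take arbitrary sequences $P_n\in\mathcal P$, linear $g_n$ and $\alpha_n\le1/4$. By passing to a subsequence, we may assume that $\phi_n\to\phi_*$, that $\alpha_n\to\alpha$ and that $\operatorname{Var}_{P_n}T$ converges. We may also assume that $\Omega(\phi_n)\ne\emptyset$, since coverage is automatic otherwise. It suffices to bound the limiting noncoverage by $\alpha$ along a further subsequence.

By Lindeberg's theorem, $Z_n$ converges in law to a centered normal vector $Z$. By Assumption 4.3, its covariance form agrees with $\Sigma$ on the span of $\mathcal A$. By Lemma 4.1, the shift $b$ of Lemma B.1 satisfies $a^Tb\ge0$ for all $a\in\mathcal A$.

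*Case 1: $\phi_*\in N$.* Here $b=cw$. Let

$$E=\{h:a^Th>0\text{ for all }a\in\mathcal A\},\qquad E_n=\{h:\Omega(\phi_n)\subset\Omega(\phi_n+h/\sqrt n)\}.$$

Each $h\in E$ lies in $E_n$ for large $n$. Otherwise there would be $j$ and points $\theta_n\in\Omega(\phi_n)$ with

$$0\le\gamma_j(\phi_n,\theta_n)<-a_j(\theta_n)^Th/\sqrt n$$

along a subsequence. A limit point would then give $a\in\mathcal A$ with $a^Th\le0$.

Let the rows of an $s\times k$ matrix $\Xi$ form a basis of the span of $\mathcal A$, normalized so that $\Xi\Sigma\Xi^T=I_s$. By (B.4), $E$ contains $\{h:|\Xi(h-cw)|\le\rho\}$. Hence (B.3) gives

$$\Pi_n(h\in E_n|X^n)\ge G_\rho(\Xi Z_n)-o_p(1).$$

Since $\Xi Z$ is standard normal, Lemma B.2 and the portmanteau theorem give

$$\limsup_nP_n\big(\Pi_n(h\in E_n|X^n)\le\alpha_n\big)\le\alpha.$$

Suppose that $\Pi_n(h\in E_n|X^n)>\alpha_n$. Then any set that contains $\Omega(\phi)$ with posterior probability at least $1-\alpha_n$ also contains $\Omega(\phi_n)$. This applies both to $\hat\Omega_n(\alpha_n)$ and to $\{\theta:g_n(\theta)\le U_n(u_{g_n},\alpha_n)\}$.

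*Case 2: $\phi_*\notin N$, credible bounds.* Take $a$ from part 1 of Lemma B.3. It is nonzero because $a^Tw>0$. By (B.3) and $a^Tb\ge0$,

$$\Pi_n\big(u_{g_n}(\phi)\ge u_{g_n}(\phi_n)\,\big|\,X^n\big)\ge\Phi\big(a^TZ_n/(a^T\Sigma a)^{1/2}\big)-o_p(1).$$

The right side is asymptotically uniform. The credible bound can fail only if the left side is at most $\alpha_n$. The limiting noncoverage is therefore at most $\alpha$.

*Case 3: $\phi_*\notin N$, credible regions.* If $\mathcal A_*$ is empty, then $\Delta(\phi_n,\bar T)=0$ with probability tending to one, and the region covers.

Otherwise let $Z'\sim N_k(0,\Sigma)$. We have $P(\sigma(Z')>0)\ge1/2$. The law of $\sigma(Z')$ has no atoms in $(0,\infty)$, since positive level sets of $\sigma$ are boundaries of convex sets. Given $\alpha'\in(\alpha,1/2)$, choose $q>0$ with $P(\sigma(Z')>q)=\alpha'$.

Apply Lemma B.1, part 2 of Lemma B.3 and Fatou's lemma along convergent sequences of values of $Z_n$. Since $\sigma(b+Z')\ge\sigma(Z')$, we obtain

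$$\Pi_n\big(\sqrt n\,\Delta(\phi,\bar T)>q\,\big|\,X^n\big)\ge P(\sigma(b+Z')>q)-o_p(1)\ge\alpha'-o_p(1).$$

Thus $\sqrt n\,\hat q>q$ with probability tending to one. Also, $\sqrt n\,\Delta(\phi_n,\bar T)$ converges in law to $\sigma(-Z)$, which has the law of $\sigma(Z')$. The limiting noncoverage is at most $\alpha'$, and we let $\alpha'\downarrow\alpha$.

*Choice of $\delta_n$.* We have proved parts 1 and 2 for each fixed $\delta$. Hence there are integers $n_1<n_2<\cdots$ such that both suprema are at most $1/i$ when $\delta=1/i$ and $n\ge n_i$. Take $\delta_n=1/i_n$, where $i_n\to\infty$ slowly enough that $n_{i_n}\le n$ and $i_n\le n^{1/8}$ for large $n$. Parts 1 and 2 follow. Part 3 is the second assertion of Lemma B.1.

*Part 4.* The bounds on $p_n$ follow from part 1 of Lemma 4.1. For the contraction, note that $|Z_n|\le1/\delta_n$ with probability tending to one, uniformly over $\mathcal P$. On this event, the exponent in (B.2) is at least $-C/\delta_n$ for $|t|\le1$, and it is at most $C|t|/\delta_n-\kappa|t|^2$ everywhere. For large fixed $C'$, the posterior mass of $\{|t|>C'/\delta_n\}$ therefore tends to zero. The map $\eta\mapsto\phi$ is Lipschitz on $\mathcal E$, which completes the proof. □

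## APPENDIX C: PROOFS FOR SECTION 5

**C.1. Proof of Theorem 5.1.** Suppose that all the credible bounds have coverage at least $1-\alpha-\varepsilon_n$ on $B$, where $\varepsilon_n\to0$. We show that the priors satisfy (3.1) on a smaller ball, which contradicts Theorem 3.1.

Take $B'$ from Lemma A.1. Choose $r>0$ such that $B_{3r}\subset B'$ and the gradients of the $\psi_i$ positively span $\mathbb R^k$ at every point of $B_{2r}$. Some $\psi_i$ satisfies Assumption 3.2, because these gradients span $\mathbb R^k$ and $\nabla u_1\ne\nabla u_2$. Let $\varepsilon$ be the constant of Theorem 3.1 for this $\psi_i$, the bound $u$ and the ball $B_r$.

*Step 1: a change of measure.* By (5.1), there is a sequence $s_n=o(n)$ with $s_n/\sqrt n\to\infty$ and $\log\Pi_n(B_r)=o(s_n)$. Define

$$W_n(x)=s_n(|x-\phi_0|-r)_+^2+\frac{\varepsilon\sqrt n}{2r^2}\,|x-\phi_0|^2.$$

This function is convex, and its gradient has Lipschitz constant $o(n)$.

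Let $F_n(x)$ be the point with natural parameter $\eta(x)+\nabla W_n(x)/n$. On a closed ball in $\mathcal M$ slightly larger than $B$, the map $F_n(x)-x$ and its Lipschitz constant tend to zero uniformly. Hence each $\phi\in B$ equals $F_n(\phi')$ for a unique $\phi'$ in that ball.

Put $Z'=\sqrt n(\bar T-\phi')$. Direct calculation gives

$$e^{-W_n(\bar T)}\,dP^n_\phi=\omega_n(\phi)\,e^{-\Gamma_n}\,dP^n_{\phi'}, \tag{C.1}$$

where

$$\Gamma_n=W_n(\bar T)-W_n(\phi')-\nabla W_n(\phi')^T(\bar T-\phi'),$$

$$\omega_n(\phi)=\exp\{-W_n(\phi')-n[A(\eta)-A(\eta')-(\eta-\eta')^T\phi']\}.$$

Here $\eta=\eta(\phi)$ and $\eta'=\eta(\phi')$, and $0\le\Gamma_n\le o(1)|Z'|^2$. By convexity of $A$ and $W_n$,

$$0\le n[A(\eta)-A(\eta')-(\eta-\eta')^T\phi']\le\nabla W_n(\phi')^T(\phi-\phi')\le W_n(\phi)-W_n(\phi').$$

Therefore $e^{-W_n(\phi)}\le\omega_n(\phi)\le e^{-W_n(\phi')}\le1$.

Let $\nu_n=\int_B\omega_n\,d\Pi_n$, and define the probability $dQ_n=\omega_n\,d\Pi_n/\nu_n$ on $B$. Then

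$$\nu_n\ge e^{-\varepsilon\sqrt n/2}\,\Pi_n(B_r)=e^{-o(s_n)}. \tag{C.2}$$

In particular, $Q_n(\phi'\notin B_{2r})\le e^{-s_nr^2/2}$ for large $n$.

Let $\chi$ be continuous and supported in $B'$, and let $|Y|\le C\sqrt n$. By Lemma A.1 and (C.1),

$$\nu_n^{-1}\mathbb E[e^{-W_n(\bar T)}\chi(\bar T)Y]=\int E_{\phi'}[e^{-\Gamma_n}\chi(\bar T)Y]\,dQ_n+o(1). \tag{C.3}$$

*Step 2: $\phi'\to\phi_0$ in $Q_n$-probability.* Suppose not. Along a subsequence, the law of $\phi'$ then has a weak limit with a support point $\phi_1\in B_{2r}\setminus\{\phi_0\}$. By positive spanning, one of the $\psi_i$, call it $f$, satisfies

$$\nabla f(\phi_1)^T\Sigma(\phi_1)(\phi_1-\phi_0)<0.$$

For $\phi'$ near $\phi_1$, the vector $\nabla W_n(\phi')$ is a positive multiple of $\phi'-\phi_0$. Its length is at least $\sqrt n/C$ and is $o(n)$. Hence there are $\delta>0$ and a ball $O\subset B'$ about $\phi_1$ such that, for large $n$,

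$$f(\phi)\le f(\phi')-2\delta/\sqrt n\qquad\text{whenever }\phi'\in O. \tag{C.4}$$

Choose a continuous $\chi\ge0$ supported in $O$, with $\chi(\phi_1)>0$. The limit of $\int\chi(\phi')\,dQ_n$ is then positive.

Define $M_\phi$ from $f$ as in Section A.1, and put $\beta=E_{\phi'}M_\phi$ and $J=E_{\phi'}(Z'M_\phi)$. By (C.4), for all $t$ in a fixed small ball about zero, the point $(\phi')^t$ has a larger value of $f$ than $\phi$ does. Thus (A.1) and (A.4) give, for $\phi'\in O$,

$$\beta+t^TJ-C|t|^2\le\alpha+\varepsilon_n. \tag{C.5}$$

By (A.2) and (C.3), $\int\chi(\phi')(\beta-\alpha)\,dQ_n\to0$. Taking $t=0$ in (C.5), we get $\int\chi(\phi')|\beta-\alpha|\,dQ_n\to0$. Next, taking $t$ parallel to $J$ and arbitrarily short, we get $\int\chi(\phi')|J|\,dQ_n\to0$.

Now apply (A.3) with $Y_0=e^{-W_n(\bar T)}\chi(\bar T)$ and $\hat f=f(F_n(\bar T))$. Divide by $\nu_n$ and use (C.3).

For $\phi'\in B_{2r}$ and $\bar T\in B'$, the variable $\sqrt n\{f(\phi)-\hat f\}$ is bounded by $C|Z'|$. It equals $-\nabla f(\phi')^TZ'+o_p(1)$. The left side is therefore

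$$-\int\chi(\phi')\nabla f(\phi')^TJ\,dQ_n+o(1)\to0.$$

By (C.4) and coverage at $\phi'$, the right side is at least

$$\alpha\delta(1-\alpha)\int\chi(\phi')\,dQ_n-o(1).$$

This has a positive limit, which is a contradiction.

*Step 3: conclusion.* Step 2 gives $Q_n(B_\varepsilon)\to1$. Since $\omega_n\le1$, (C.2) yields, for large $n$,

$$\Pi_n(B_\varepsilon)\ge\nu_nQ_n(B_\varepsilon)\ge e^{-\varepsilon\sqrt n}\,\Pi_n(B_r).$$

Also, $\Pi_n(B_r)\ge e^{-\varepsilon n}$ by (5.1). Thus (3.1) holds on the ball $B_r$. By Theorem 3.1, one of the credible bounds has coverage below $1-\alpha-\varepsilon$ somewhere on $B_r$ for all large $n$. This contradicts honesty. □
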